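\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PR}{P_{\mathbb{R}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ver}{Vert}

\title{Truncations of the Kostant form, Mirkovi\'c--Vilonen polytopes and
generalised Borel--Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

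\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the Kostant--Lusztig form of the positive part of a quantised
enveloping algebra of finite type. Every set $X$ of weights determines an
algebra $C(X)$, and $X=\Lambda(n,r)$ gives the Borel--Schur algebra
$S^+(n,r)$. Call $X$ homological if truncation to $X$ turns the minimal
projective resolution of the trivial $U$-module into minimal projective
resolutions of the simple $C(X)$-modules. We determine all total orders on
the weight lattice whose initial segments are homological for every field and
every parameter $q$. It suffices to test characteristic $2$ with $q=1$, and
this test is equivalent to two identities between numbers of
Mirkovi\'c--Vilonen polytopes. We deduce that every set of weights which is
saturated about some real point is homological. This gives a different
highest weight structure on the modules over a Borel subgroup for each
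alcove.
\end{abstract}

\section*{Introduction}

The Borel subalgebra $S^+(n,r)$ of the Schur algebra goes back to
J.~A.~Green~\cite{green}. Its simple modules $\K_\lambda$ are indexed by the
set $\Lambda(n,r)$ of compositions of $r$ with $n$ parts. By work of
Woodcock~\cite{woodcock94}, their projective resolutions lead to projective
resolutions of Weyl modules. Santana and Yudin~\cite{sy} proved that one
resolution serves for all $r$ and $\lambda$. They constructed functors
$F_\lambda$ which take the minimal resolution of the trivial module over the
Kostant form of $\mathfrak U(sl_n^+)$ to the minimal resolution of
$\K_\lambda$.

The functor $F_\lambda$ shifts the grading by $\lambda$ and then passes to
the largest quotient with weights in $\Lambda(n,r)$. This makes sense for any
root system, any subset $X$ of the weight lattice $P$, any field $\K$ and any
quantum parameter $q$. We call $X$ \emph{homological} if the conclusion
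of~\cite{sy} holds for it. Convexity of $X$ is not enough
(Example~\ref{boxes}).

Several families of homological sets are known. Van der Kallen~\cite{vdk}
found two highest weight structures on the rational modules over a Borel
subgroup, given by the excellent and the antipodal excellent order. The ideals
of these orders are homological in every type. Woodcock~\cite{woodcock97}
treated variants of these orders by means of global bases, and Samokhin and
van der Kallen~\cite{svdk} worked with the two structures over $\Z$. In type
$A$, Watanabe~\cite{watanabe} found a further order, whose standard modules
are those of Kra\'skiewicz and Pragacz. Quantised Borel--Schur algebras are
studied in~\cite{dsy}, and~\cite{sy2} gives a general sufficient condition in
terms of twisted products. These results concern particular orders or give
sufficient conditions. We know of no earlier description of all the orders
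that work.

In this paper we give such a description. Let $\prec$ be any total order on
$P$. Denote by $c_z(\mu,\lambda)$ the number of Mirkovi\'c--Vilonen polytopes
from $\mu$ to $\lambda$ whose $\prec$-largest vertex is $z$.
Theorem~\ref{classification} states that the following are equivalent:
\begin{enumerate}
\item[(i)] all initial segments of $\prec$ are homological for $\K=\F_2$, $q=1$;
\item[(ii)] they are homological for every $\K$ and every $q$;
\item[(iii)] for all weights $\mu\le z\le\lambda$ and all positive roots $\beta$,
\[
c_z(z-\beta,z)\,c_z(z,z+\beta)=0,\qquad
c_z(\mu,\lambda)=c_z(\mu,z)\,c_z(z,\lambda).
\]
\end{enumerate}
No convexity or symmetry is assumed, and no other characteristic can replace
$2$ in~(i).

We then apply the criterion to the distance from an arbitrary real point $x$.
Say that $X$ is \emph{$x$-saturated} if
\[
y\in X,\quad \beta\text{ a root},\quad k\in\Z,\quad
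0\le k\le\langle x-y,\beta^\vee\rangle
\quad\Longrightarrow\quad y+k\beta\in X .
\]
By Theorem~\ref{saturated}, every such set is homological for all $\K$ and
$q$. The set $\Lambda(n,r)$ is $0$-saturated, so this contains the
resolution theorem of~\cite{sy}. The ideals of the orders of van der Kallen and
Woodcock are saturated about $\varepsilon\rho$ or $-\varepsilon\rho$, where
$\rho$ is the half sum of the positive roots and $\varepsilon>0$ is small.
Thus they account for two alcoves. We show that all alcoves give different
highest weight structures. Up to translation there are $|W|/[P:Q]$ of them,
where $W$ is the Weyl group and $Q$ the root lattice. For $sl_n$ this number
is $(n-1)!$.

We also characterise the homological sets that are $W$-stable. We do not
obtain a criterion for a single arbitrary set $X$. In particular, we do not
know whether a set that is homological in characteristic $2$ must be
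homological in every characteristic.

The paper has two parts. Section~\ref{general} studies the removal of one
weight from $X$. In Sections~\ref{algebras} and~\ref{homological} we reduce
this to the injectivity of a multiplication map. In Section~\ref{bases} we
compute that map on the canonical basis, provided that a suitable linear form
exists. In Section~\ref{heredity} we show that injectivity in characteristic
$2$ forces the linear form to exist. Section~\ref{application} contains the
applications. The facts on polytopes that we need are proved in
Section~\ref{polytopes}, the main results in Section~\ref{main}, and
Section~\ref{examples} gives examples.

\section{Canonical bases and strong idempotent ideals}\label{general}

\subsection{The algebras $C(X)$}\label{algebras}

Let $\mathfrak g$ be a complex semisimple Lie algebra with root system $\Phi$
and positive roots $\Phi^+$. Let $Q^+$ be the monoid generated by $\Phi^+$.
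Fix a $W$-invariant inner product $(\,,)$ on $\PR=P\otimes\mathbb R$. We write
$\mu\le\lambda$ if $\lambda-\mu\in Q^+$. An \emph{interval} is a set
$[\mu,\lambda]=\{y\in P\mid\mu\le y\le\lambda\}$. It is finite.

Put $\cA=\Z[v,v^{-1}]$. Let $U_\cA$ be Lusztig's $\cA$-form, with divided
powers, of the positive part of the quantised enveloping algebra of
$\mathfrak g$. It is graded by $Q^+$. A \emph{specialisation} is a pair
$(\K,q)$, where $\K$ is a field and $q\in\K^\times$. We put
$U=\K\otimes_\cA U_\cA$, with $v$ acting as $q$.

Setting $v=1$ over $\Z$ gives the Kostant form $U_\Z$. For any ordering of
$\Phi^+$, the ordered monomials in the divided powers $e_\beta^{(k)}$ of the
Chevalley root vectors form a basis of $U_\Z$.

Consider the algebra with orthogonal idempotents $1_\mu$, $\mu\in P$,
\[
C=\bigoplus_{\mu\le\lambda}U_{\lambda-\mu}1_\mu ,
\qquad u1_\mu=1_{\mu+\nu}u\quad(u\in U_\nu).
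\]
For $X\subset P$, let $C(X)$ be the quotient of $C$ by the ideal generated by
the $1_y$ with $y\notin X$. Thus
\begin{equation}\label{component}
1_\lambda C(X)1_\mu=U_{\lambda-\mu}\Big/\sum_{y\notin X}U_{\lambda-y}U_{y-\mu},
\end{equation}
and this space depends only on $X\cap[\mu,\lambda]$. The same formula defines
$C_\cA(X)$ and $C_\Z(X)$, and it commutes with base change. For
$\mathfrak g=sl_n$ and $q=1$ we have $C(\Lambda(n,r))\cong S^+(n,r)$
by~\cite{sy}.

All modules $M$ are assumed to satisfy $M=\bigoplus_y1_yM$. So a $C$-module
is a $P$-graded $U$-module, and a $C(X)$-module is one with all its weights in
$X$. We denote by $\K_\lambda$ the one-dimensional module of weight $\lambda$.

\subsection{Homological sets}\label{homological}

For a $Q^+$-graded $U$-module $M$, let $M\langle\lambda\rangle$ be $M$ with
all degrees increased by $\lambda$. Define
\[
F^X_\lambda(M)=C(X)\otimes_CM\langle\lambda\rangle .
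\]
Let $R_\bullet$ be the minimal graded projective resolution of the trivial
$U$-module. Each $R_i$ is a direct sum of modules $U\langle\nu\rangle$, and
$F^X_\lambda(U\langle\nu\rangle)=C(X)1_{\lambda+\nu}$. Hence
$F_\lambda^X(R_\bullet)$ is a complex of projective $C(X)$-modules, whose
differentials have entries of non-zero degree. Its homology is
$\Tor^C_\bullet(C(X),\K_\lambda)$.

\begin{definition}
The set $X$ is \emph{homological} for $(\K,q)$ if, for every $\lambda\in X$,
the complex $F^X_\lambda(R_\bullet)$ is a projective resolution of
$\K_\lambda$. This resolution is then minimal.
\end{definition}

Suppose that $X$ is homological and $M$, $M'$ are finite-dimensional
$C(X)$-modules. Induction on $\dim M$ gives $\Tor_i^C(C(X),M)=0$ for $i>0$.
So $C(X)\otimes_C-$ preserves projective resolutions of $M$, and
$\Ext^\bullet_{C(X)}(M,M')\cong\Ext^\bullet_C(M,M')$. This is the defining
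property of a strong idempotent ideal~\cite{apt}.

\begin{lemma}\label{local}
Intervals are homological. A set $X$ is homological if and only if its
intersection with every interval is homological.
\end{lemma}

\begin{proof}
If the weights of $M$ lie in $\mu+Q^+$, then
\[
1_\lambda\bigl(C(X)\otimes_CM\bigr)=
M_\lambda\Big/\sum_{y\in[\mu,\lambda]\setminus X}U_{\lambda-y}M_y .
\]
Hence the weight $\lambda$ part of $F^X_\mu(R_\bullet)$ depends only on
$X\cap[\mu,\lambda]$. It is zero if $\lambda\notin X$. If
$[\mu,\lambda]\subset X$, it is the weight $\lambda$ part of
$R_\bullet\langle\mu\rangle$, which is exact in positive degrees. Both claims
follow.
\end{proof}

For $z\in X$, consider the multiplication map
\[
m_z\colon C(X)1_z\otimes_\K1_zC(X)\to C(X).
\]
The next statement is a form of the standard criterion for a heredity
ideal~\cite{apt,dr}.

\begin{proposition}\label{onestep}
Let $X$ be finite and homological, and let $z\in X$. Then $X\setminus\{z\}$ is
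homological if and only if $m_z$ is injective.
\end{proposition}

\begin{proof}
Put $D=C(X)$, $D'=C(X\setminus\{z\})$ and $T=D1_z\otimes1_zD$. We have an exact
sequence of right $D$-modules
\[
0\to L\to T\xrightarrow{m_z}D\to D'\to0 .
\]
Let $\lambda\in X\setminus\{z\}$. Since $X$ is homological,
$\Tor^C_i(D',\K_\lambda)=\Tor^D_i(D',\K_\lambda)$. The module $T$ is
projective and $T\otimes_D\K_\lambda=0$. So if $L=0$, these groups vanish for
all $i>0$.

Conversely, suppose that they vanish. Then
$L\otimes_D\K_\lambda\cong\Tor_2^D(D',\K_\lambda)=0$ for $\lambda\ne z$. Also
$L1_z=0$, because $1_zD1_z=\K$. Thus $L$ has no simple quotient, and $L=0$.
\end{proof}

An \emph{initial segment} of a total order $\prec$ on $P$ is a subset that is
closed downwards. Write $P_{\preceq z}=\{y\mid y\preceq z\}$. By
Lemma~\ref{local} and Proposition~\ref{onestep}, all initial segments are
homological exactly when $\prec$ defines a heredity chain in every algebra
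$C([\mu,\lambda])$. In that case we say that $\prec$ defines a \emph{highest
weight structure}. Its standard modules are $\Delta(z)=C(P_{\preceq z})1_z$.

\subsection{Canonical bases and polytopes}\label{bases}

A reduced word $\ii$ for the longest element of $W$ gives an enumeration
$\beta_1,\dots,\beta_N$ of $\Phi^+$. For $n\in\N^N$, let $E_\ii(n)$ be
Lusztig's PBW monomial. It is the product, from left to right, of divided
powers of root vectors of weights $n_1\beta_1,\dots,n_N\beta_N$. Put
$\wt(n)=\sum_jn_j\beta_j$. We use the following facts about the canonical
basis $\B$.

\begin{enumerate}
\item[(B1)] Both $\B$ and $\{E_\ii(n)\}$ are homogeneous $\cA$-bases of
$U_\cA$. There is a bijection $n\mapsto b_\ii(n)$ from $\N^N$ to $\B$ for
which each of the two transition matrices differs from the identity by a
matrix over $v^{-1}\Z[v^{-1}]$. The elements of $\B$ are fixed by the bar
involution, a ring automorphism that sends $v$ to $v^{-1}$. See
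\cite[Chapters 14, 40, 41]{lusztig}, \cite{lusztig96} and \cite[\S3.1]{bz}.
\item[(B2)] If $b_\ii(n)=b_{\ii'}(n')$, then $b_\ii(an)=b_{\ii'}(an')$ for all
integers $a>0$. Indeed, $n\mapsto n'$ is the tropicalisation of a
subtraction-free rational map \cite[\S5]{bz}.
\end{enumerate}

For $b\in\B$ put
\[
\Ver(b)=\Bigl\{\,\sum_{j>k}n_j\beta_j\ \Bigm|\ b=b_\ii(n)
\text{ for some }\ii,\ 0\le k\le N\Bigr\}.
\]
This set lies in $[0,\wt b]$ and contains $0$ and $\wt b$. Up to conventions,
it is the vertex set of the Mirkovi\'c--Vilonen polytope of
$b$~\cite{kamnitzer}. We use only the definition above.

A linear form $\theta$ on $\PR$ is \emph{regular} if it vanishes on no root.
The word $\ii$ is \emph{adapted} to $\theta$ if, for some $k$, we have
$\theta(\beta_j)<0$ exactly for $j\le k$. Every regular form has an adapted
word, and every pair $(\ii,k)$ arises in this way. Once $\theta$ and an adapted
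word are fixed, we omit the subscript $\ii$ and put
\[
n^-=(n_1,\dots,n_k,0,\dots,0),\qquad n^+=n-n^- .
\]
Then $E(n)=E(n^-)E(n^+)$.

Denote by $\B_X(\mu,\lambda)$ the set of $b\in\B$ of weight $\lambda-\mu$ with
$\mu+\Ver(b)\subset X$.

\begin{definition}
The set $X$ is \emph{based} if, for all $\mu\le\lambda$, the kernel of
$U_{\cA,\lambda-\mu}\to1_\lambda C_\cA(X)1_\mu$ is spanned by the elements of
$\B$ of weight $\lambda-\mu$ that are not in $\B_X(\mu,\lambda)$.

Let $X$ be based and $z\in X$. A regular form $\theta$ \emph{separates $X$ at
$z$} if
\begin{align*}
\theta(\lambda-z)&<0\quad\text{whenever }\lambda\ne z\text{ and }
\B_X(z,\lambda)\neq\emptyset,\\
\theta(z-\mu)&>0\quad\text{whenever }\mu\ne z\text{ and }
\B_X(\mu,z)\neq\emptyset.
\end{align*}
\end{definition}

If $X$ is based, then $\B_X(\mu,\lambda)$ gives a basis of
$1_\lambda C(X)1_\mu$ over $\cA$, over $\Z$ and in every specialisation.
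By~\eqref{component}, intervals are based, and $X$ is based if its
intersection with every interval is based. A regular form separates $X$ at $z$
whenever $z$ is the only point of $X$ at which it is maximal.

\begin{proposition}\label{removal}
Let $X$ be based, let $\theta$ separate $X$ at $z$, and fix a word adapted to
$\theta$. Let $\mu\le z\le\lambda$.
\begin{enumerate}
\item[(a)] The elements of $\B_X(z,\lambda)$ have the form $b(n^-)$, and those
of $\B_X(\mu,z)$ have the form $b(n^+)$.
\item[(b)] If $\wt(n^+)=z-\mu$, then $b(n^-)1_z\,b(n^+)=b(n)1_\mu$ in
$C_\cA(X)$.
\item[(c)] Let $b(n)\in\B_X(\mu,\lambda)$. Then $z\in\mu+\Ver(b(n))$ if and
only if $\wt(n^+)=z-\mu$. In this case $b(n^+)\in\B_X(\mu,z)$ and
$b(n^-)\in\B_X(z,\lambda)$.
\item[(d)] The set $X'=X\setminus\{z\}$ is based.
\item[(e)] In any specialisation, $m_z$ is injective if and only if, for all
$\mu\le z\le\lambda$,
\[
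\#\bigl(\B_X(\mu,\lambda)\setminus\B_{X'}(\mu,\lambda)\bigr)
=\#\B_X(\mu,z)\cdot\#\B_X(z,\lambda).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work in $C_\cA(X)$. If $n^+\ne0$, then $\theta(\wt n^+)>0$, so
$E(n^+)1_z=0$. Arguing in the same way on the other side, we get
\begin{equation}\label{kill}
E(n)1_z=0\ \text{ if }n^+\ne0,\qquad 1_zE(n)=0\ \text{ if }n^-\neq0 .
\end{equation}
By (B1), $b(n)$ occurs in $E(n)$ with a non-zero coefficient. As $X$ is based,
\eqref{kill} implies (a).

For (b), expand $b(n^-)$ and $b(n^+)$ in the PBW basis. By~\eqref{kill}, only
monomials $E(l^-)$ contribute to $b(n^-)1_z$, and only monomials $E(l^+)$
contribute to $1_zb(n^+)$. The product of two such monomials is again a PBW
monomial. So (B1) shows that
\[
b(n^-)1_z\,b(n^+)-b(n)1_\mu
\]
is a combination of the basis elements of $C_\cA(X)$ with coefficients in
$v^{-1}\Z[v^{-1}]$. These coefficients are among the coordinates of
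$b(n^-)b(n^+)-b(n)$ with respect to $\B$. Hence they are bar invariant, and
so they are zero.

Let $J$ be the ideal generated by $1_z$. By (a) and (b), $1_\lambda J1_\mu$ is
spanned by the set $S$ of all $b(n)\in\B_X(\mu,\lambda)$ with
$\wt(n^+)=z-\mu$. Every $b\in S$ satisfies $z\in\mu+\Ver(b)$. Conversely, let
$b\in\B_X(\mu,\lambda)$ with $z\in\mu+\Ver(b)$. Then $b=b_{\ii'}(n')$ for some
monomial $E_{\ii'}(n')$ that has a right factor of weight $z-\mu$. Hence
$E_{\ii'}(n')1_\mu\in J$. Since $b$ occurs in this element and $S$ is part of a
basis, $b\in S$. This proves (d) and the first claim of (c). The second claim
holds because both factors of a non-zero product in (b) are non-zero.

Finally, by (a) and (b), $m_z$ sends each basis tensor either to zero or to a
basis element, and no basis element is hit twice. The elements that are hit
form the set $S=\B_X(\mu,\lambda)\setminus\B_{X'}(\mu,\lambda)$. This gives
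(e).
\end{proof}

The following corollary is essentially known; compare \cite{kamnitzer,tw} and
\cite[\S3.3]{baumann}.

\begin{corollary}\label{convex}
\begin{enumerate}
\item[(a)] If $\Omega\subset\PR$ is convex, then $\Omega\cap P$ is based.
\item[(b)] Let $b=b(n)$ for a word adapted to a regular form $\theta$. Then
$\wt(n^+)$ is the only point at which $\theta$ is maximal on $\Ver(b)$.
Moreover, $\Ver(b(n^+))$ and $\wt(n^+)+\Ver(b(n^-))$ lie in $\conv\Ver(b)$.
\end{enumerate}
In particular, every point of $\Ver(b)$ is a vertex of $\conv\Ver(b)$.
\end{corollary}

\begin{proof}
(a) Start with an interval $G$. If $G\not\subset\Omega$, then $\conv G$ has a
vertex $z\notin\Omega$. Some regular form is maximal on $G$ only at $z$, so
$G\setminus\{z\}$ is based by Proposition~\ref{removal}(d). Repeating this, we
arrive at the intersection of $\Omega$ with the interval.

(b) If $\theta$ is maximal on $\Ver(b)$ at a single point, apply
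Proposition~\ref{removal}(c) to that point and $X=P\cap\conv\Ver(b)$. In
general, this applies to a dense set of forms near $\theta$, and the word is
adapted to all of them. So every form near $\theta$ is maximal at $\wt(n^+)$.
Hence $\theta$ is maximal only there.
\end{proof}

\subsection{Heredity in characteristic two}\label{heredity}

Call $A\subset\Phi^+$ \emph{coclosed} if $\gamma,\delta\in\Phi^+$ and
$\gamma+\delta\in A$ imply that $\gamma\in A$ or $\delta\in A$.

\begin{lemma}\label{coclosed}
If $A$ and $A'$ are disjoint coclosed sets, then some regular form is negative
on $A$ and positive on $A'$.
\end{lemma}

\begin{proof}
The conditions are open, so regularity can be arranged afterwards. Suppose that
there is no such form. By Gordan's theorem there is a non-empty relation
\[
\gamma_1+\dots+\gamma_a=\gamma'_1+\dots+\gamma'_{a'},\qquad
\gamma_i\in A,\ \gamma_j'\in A',
\]
with repetitions allowed. Choose one with $a+a'$ minimal. Both sides are
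non-zero, so their inner product is positive, and we may assume that
$(\gamma_1,\gamma_1')>0$. Since $\gamma_1\ne\gamma_1'$, the difference
$\delta=\gamma_1-\gamma_1'$ is a root. By symmetry we may take it to be
positive. Now $\gamma_1=\delta+\gamma_1'$ and $\gamma_1'\notin A$, so
$\delta\in A$. Replacing $\gamma_1$ by $\delta$ and deleting $\gamma_1'$ gives
a shorter non-empty relation. This is a contradiction.
\end{proof}

\begin{proposition}\label{separation}
Let $X$ be based and $z\in X$. Assume one of the following:
\begin{enumerate}
\item[(a)] there is no $\beta\in\Phi^+$ for which both $\B_X(z-\beta,z)$ and
$\B_X(z,z+\beta)$ are non-empty;
\item[(b)] $m_z$ is injective for the specialisation $(\F_2,1)$.
\end{enumerate}
Then some form separates $X$ at $z$.
\end{proposition}

\begin{proof}
We work in $C_\Z(X)$, which is a free abelian group. Put
\[
A=\{\beta\in\Phi^+\mid e_\beta1_z\ne0\},\qquad
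A'=\{\beta\in\Phi^+\mid 1_ze_\beta\ne0\}.
\]
If $\gamma+\delta$ is a root, then $[e_\gamma,e_\delta]$ is a non-zero multiple
of $e_{\gamma+\delta}$. As there is no torsion, $A$ and $A'$ are coclosed. For
the same reason, for all $k\ge1$ we have $e_\beta^{(k)}1_z=0$ if
$\beta\notin A$, and $1_ze_\beta^{(k)}=0$ if $\beta\notin A'$.

We claim that $A\cap A'=\emptyset$. This is clear in case (a). In case (b),
suppose that $\beta\in A\cap A'$ has minimal height $h$. Let $A_1$ and $A_1'$
consist of the roots of height less than $h$ in $A$ and $A'$. Then
$(A_1\cup\{\beta\},A_1')$ and $(A_1,A_1'\cup\{\beta\})$ are both pairs of
disjoint coclosed sets. Apply Lemma~\ref{coclosed} to each pair. A positive
combination $\vartheta$ of the two resulting forms is negative on $A_1$,
positive on $A_1'$, and zero on $\beta$.

Use the monomial basis of $U_\Z$ in which $\vartheta$ weakly increases from
left to right. Consider a monomial of weight $\beta$ other than $e_\beta$. All
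its roots have height less than $h$. Its rightmost root has $\vartheta\ge0$,
so it is not in $A$. Its leftmost root has $\vartheta\le0$, so it is not in
$A'$. Therefore
\[
1_{z+\beta}C_\Z(X)1_z=\Z\,e_\beta1_z,\qquad
1_zC_\Z(X)1_{z-\beta}=\Z\,1_ze_\beta .
\]
These groups are free and non-zero. Hence $e_\beta1_z\otimes1_ze_\beta$ is
non-zero modulo $2$. But $m_z$ maps it to $2e_\beta^{(2)}1_{z-\beta}$, which is
zero modulo $2$. This contradicts (b), and the claim follows.

By Lemma~\ref{coclosed}, there is a regular $\theta$ that is negative on $A$
and positive on $A'$. Use a monomial basis in which the roots with $\theta<0$
stand on the left. Then $C_\Z(X)1_z$ is spanned by monomials in roots with
$\theta<0$, and $1_zC_\Z(X)$ by monomials in roots with $\theta>0$. Since $X$
is based, $\theta$ separates $X$ at $z$.
\end{proof}

\section{Application to orders and saturated sets}\label{application}

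\subsection{Results on polytopes}\label{polytopes}

For $x\in\PR$, $y\in P$ and $\beta\in\Phi$ we have
\begin{equation}\label{distance}
\|y+k\beta-x\|^2-\|y-x\|^2=k\|\beta\|^2\bigl(k-\langle x-y,\beta^\vee\rangle\bigr).
\end{equation}
We need one result on Demazure modules in characteristic zero, due to Joseph
\cite[Theorem~3.4]{joseph}; see also \cite[Proposition~2.1]{polo}. Let $\xi$
be an extremal vector of weight $z$ in a finite-dimensional simple
$\mathfrak g$-module. Then the annihilator of $\xi$ in the enveloping algebra
of $\mathfrak n^+$ is the left ideal generated by
\begin{equation}\label{joseph}
e_\beta^{\,k_\beta+1},\qquad k_\beta=\max\bigl(0,-\langle z,\beta^\vee\rangle\bigr),
\quad\beta\in\Phi^+ .
\end{equation}
This concerns balls whose centre is a weight. We reach the other centres by
dilating Lusztig data, in the spirit of Kashiwara's similarity of
crystals~\cite{kashiwara}.

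\begin{proposition}\label{gluing}
Let $z\in P$ and $x\in\PR$ be such that $\theta=(z-x,-)$ is regular, and fix an
adapted word. Let $n\in\N^N$ and $\mu=z-\wt(n^+)$. Suppose that every point
other than $z$ of
\[
\bigl(\mu+\Ver(b(n^+))\bigr)\cup\bigl(z+\Ver(b(n^-))\bigr)
\]
is strictly closer to $x$ than $z$ is. Then
$\mu+\Ver(b(n))\subset x+\conv W(z-x)$.
\end{proposition}

\begin{proof}
The hypotheses are open conditions on $x$, and the conclusion is a closed
condition. So we may assume that $x$ is rational. By (B2), multiplying $n$ by a
positive integer multiplies all three sets of vertices by that integer. So we
may multiply $x$, $z$ and $n$ by a common integer and assume that $x\in P$.
After a translation, $x=0$.

Put $Y=\{y\in P\mid\|y\|\le\|z\|\}$ and $Y'=P\cap\conv Wz\subset Y$. Both sets
are based by Corollary~\ref{convex}(a), and $\theta$ separates $Y$ at $z$. Take
the specialisation $(\mathbb C,1)$. Let $L$ be the simple $\mathfrak g$-module
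with extremal weight $z$, and write $L_z=\mathbb C\xi$. The weights of $L$ lie
in $Y'$, so $L$ is a module over $C(Y')$ and over $C(Y)$.

By~\eqref{distance}, $z+(k_\beta+1)\beta\notin Y$. So the elements
\eqref{joseph} annihilate $1_z$ in $C(Y)$. Hence the map
\[
C(Y)1_z\to L,\qquad u1_z\mapsto u\xi,
\]
is injective. Let $\varphi\in L^*$ be the extremal vector of weight $-z$ dual
to $\xi$. The same argument for $\varphi$, combined with the antipode, shows
that the map $1_zC(Y)\to L^*$, $1_zu\mapsto\varphi\circ u$, is injective.

By hypothesis, $b(n^-)1_z$ and $1_zb(n^+)$ are basis elements of $C(Y)$. Thus
$b(n^-)\xi\ne0$ and $b(n^+)L_\mu=\mathbb C\xi$. Now
Proposition~\ref{removal}(b) gives $b(n)L_\mu\ne0$. So $b(n)1_\mu$ is non-zero
in $C(Y')$. As $Y'$ is based, $\mu+\Ver(b(n))\subset Y'$.
\end{proof}

\begin{definition}
Let $x\in\PR$. A set $X\subset P$ is \emph{$x$-saturated} if $y+k\beta\in X$
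for all $y\in X$, all $\beta\in\Phi$ and all integers $k$ with
$0\le k\le\langle x-y,\beta^\vee\rangle$. We denote by $S_x(z)$ the smallest
$x$-saturated set containing $z$. The point $x$ is \emph{generic} if no two
weights are equidistant from it.
\end{definition}

Unions and intersections of $x$-saturated sets are $x$-saturated. The weights
in $x+\Omega$ form an $x$-saturated set for every $W$-stable convex set
$\Omega$, in particular for a ball centred at $0$. Generic points are dense. If
$x$ is generic, then $(z-x,-)$ is regular for every $z\in P$, as one sees by
comparing $z+\beta$ with $z-\beta$.

\begin{proposition}\label{farthest}
Let $x$ be generic, $\mu\in P$ and $b\in\B$. If $z$ is the point of
$V=\mu+\Ver(b)$ farthest from $x$, then $V\subset S_x(z)$.
\end{proposition}

\begin{proof}
We first show that, for every $x'\in\PR$,
\begin{equation}\label{hull}
V\subset x'+\conv W(z'-x')\quad
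\text{if $z'$ is the only point of $V$ farthest from $x'$.}
\end{equation}
After perturbing $x'$, we may assume that $\theta=(z'-x',-)$ is regular. Every
point $y\ne z'$ of $\conv V$ is strictly closer to $x'$ than $z'$ is, and so
$\theta(y)<\theta(z')$. By Corollary~\ref{convex}(b), the hypotheses of
Proposition~\ref{gluing} hold. This gives \eqref{hull}.

Now let $y\in V$. Since $y$ is a vertex of $\conv V$, there is an open set of
$\eta\in\PR$ such that $(\eta,-)$ is maximal on $V$ only at $y$. The points
equidistant from three points of $V$ form finitely many affine subspaces of
codimension $2$, none containing $x$. Choose $\eta$ so that the ray
$x_t=x-t\eta$, $t\ge0$, avoids them. For $y'\in V$ we have
\[
\|y'-x_t\|^2=\|y'-x\|^2+2t(\eta,y'-x)+t^2\|\eta\|^2 .
\]
So, as $t$ grows, the point of $V$ farthest from $x_t$ runs through a finite
sequence from $z$ to $y$, along which $(\eta,-)$ strictly increases. It is
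enough to prove that $z''\in S_x(z')$ for consecutive terms $z'$, $z''$ of
this sequence.

Let the change from $z'$ to $z''$ happen at time $t$. Let $H$ be the hyperplane
of points equidistant from $z'$ and $z''$. Every $x'\in H$ near $x_t$ is a
limit of points for which $z'$ is the only farthest point of $V$.
By~\eqref{hull}, $z''-x'\in\conv W(z'-x')$. The vectors $z''-x'$ and $z'-x'$
have the same length, so
\[
z''-x'=w(z'-x')
\]
for some $w\in W$. An open subset of $H$ is not covered by finitely many proper
affine subspaces of $H$. Hence one element $w$ satisfies this equation for all
$x'\in H$. This $w$ fixes every vector parallel to $H$, and $w\neq1$. So $w$ is
the reflection in a root $\beta$, and
\[
z''=z'+k\beta,\qquad k=\langle x_t-z',\beta^\vee\rangle .
\]
Choose the sign of $\beta$ so that $k>0$. Then $k$ is an integer, because
$z''-z'\in Q$. Also $(\eta,\beta)>0$, so $k\le\langle x-z',\beta^\vee\rangle$.
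Thus $z''\in S_x(z')$.
\end{proof}

\subsection{Main results}\label{main}

Let $\prec$ be a total order on $P$. Denote by $c_z(\mu,\lambda)$ the number of
$b\in\B$ of weight $\lambda-\mu$ such that $z$ is the $\prec$-largest element
of $\mu+\Ver(b)$. These numbers do not depend on $\K$ or $q$. They can be
computed from the piecewise-linear maps in (B2).

\begin{theorem}\label{classification}
For a total order $\prec$ on $P$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every initial segment is homological for $(\F_2,1)$.
\item[(ii)] Every initial segment is homological for every specialisation.
\item[(iii)] For all weights $\mu\le z\le\lambda$ and all $\beta\in\Phi^+$,
\begin{align}
c_z(z-\beta,z)\,c_z(z,z+\beta)&=0,\label{first}\\
c_z(\mu,\lambda)&=c_z(\mu,z)\,c_z(z,\lambda).\label{second}
\end{align}
\end{enumerate}
If these conditions hold, then every initial segment is based. In particular,
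$\dim\Delta(z)_\lambda=c_z(z,\lambda)$ in every specialisation.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume either (i) or (iii), and fix an interval $Y$.
For $z\in Y$ put $X=Y\cap P_{\preceq z}$ and $X'=X\setminus\{z\}$. For
$\mu\le z\le\lambda$ in $Y$, the three numbers in Proposition~\ref{removal}(e)
are $c_z(\mu,\lambda)$, $c_z(\mu,z)$ and $c_z(z,\lambda)$.

We prove by descending induction on $z\in Y$ that $X$ is based and homological
for every specialisation. For the largest $z$ we have $X=Y$, and this is known.
Suppose that it holds for $X$.

Under (iii), condition (a) of Proposition~\ref{separation} holds
by~\eqref{first}. Under (i), the set $X'$ is homological for $(\F_2,1)$ by
Lemma~\ref{local}. Then condition (b) of Proposition~\ref{separation} holds by
Proposition~\ref{onestep}. In both cases some form $\theta$ separates $X$ at
$z$. So $X'$ is based, by Proposition~\ref{removal}(d).

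By Proposition~\ref{removal}(e), injectivity of $m_z$ does not depend on the
specialisation, and is equivalent to \eqref{second} for all
$\mu,\lambda\in Y$. Hence, under either assumption, $m_z$ is injective in every
specialisation. By Proposition~\ref{onestep}, $X'$ is homological for every
specialisation. This completes the induction.

We have also obtained \eqref{second} for $\mu,\lambda\in Y$. If
$z\pm\beta\in Y$, then \eqref{first} holds, because $\theta(\beta)$ cannot be
both positive and negative. As $Y$ is arbitrary, (iii) holds. Finally, an
initial segment meets $Y$ in the empty set or in one of the sets $X$. So it is
based, and (ii) follows from Lemma~\ref{local}.
\end{proof}

\begin{theorem}\label{saturated}
Let $X\subset P$ be $x$-saturated for some $x\in\PR$. Then $X$ is based and
homological for every specialisation. That is, for every field $\K$, every
$q\in\K^\times$ and every $\lambda\in X$, the functor $F_\lambda^X$ maps the
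minimal projective resolution of the trivial $U$-module to the minimal
projective resolution of the $C(X)$-module $\K_\lambda$.
\end{theorem}

Explicitly, the $i$th term of this resolution contains $C(X)1_\mu$, for
$\mu\in X$, with multiplicity $\dim\Tor_i^U(\K,\K)_{\mu-\lambda}$. The
differentials are those of $R_\bullet$, read in $C(X)$. The algebra $C(X)$ has
as a basis the canonical basis elements whose vertices lie in $X$.

\begin{proof}
For $x'$ near $x$ we have
$\lfloor\langle x',\beta^\vee\rangle\rfloor\le\lfloor\langle x,\beta^\vee\rangle\rfloor$
for all $\beta\in\Phi$, so $X$ is also $x'$-saturated. Thus we may assume that
$x$ is generic.

Order $P$ by putting $X$ before $P\setminus X$, and ordering each of these two
parts by increasing distance from $x$. Then $X$ is an initial segment, and it
suffices to verify \eqref{first} and \eqref{second}.

Each set $P_{\preceq z}$ is the intersection or the union of $X$ with the set
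of weights in a ball centred at $x$. So it is $x$-saturated. By
Proposition~\ref{farthest}, the point of $\mu+\Ver(b)$ farthest from $x$ is
therefore also its $\prec$-largest point. Hence $c_z(\mu,\lambda)$ counts those
$b$ for which $z$ is the farthest point.

The weights $z-\beta$ and $z+\beta$ cannot both be closer to $x$ than their
midpoint $z$. This gives \eqref{first}.

Let $Y=\{y\in P\mid\|y-x\|\le\|z-x\|\}$. This set is based, and
$\theta=(z-x,-)$ separates it at $z$. By Proposition~\ref{removal}(c), the rule
$b(n)\mapsto(b(n^+),b(n^-))$ defines an injection
\[
\B_Y(\mu,\lambda)\setminus\B_{Y\setminus\{z\}}(\mu,\lambda)
\longrightarrow\B_Y(\mu,z)\times\B_Y(z,\lambda).
\]
By Proposition~\ref{removal}(a), every pair on the right has the form
$(b(n^+),b(n^-))$. For such a pair, Proposition~\ref{gluing} shows that
$\mu+\Ver(b(n))\subset Y$. So the map is bijective. Counting both sides gives
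\eqref{second}.
\end{proof}

For $W$-stable sets, Theorem~\ref{saturated} has a converse.

\begin{corollary}
For a $W$-stable set $X\subset P$, the following are equivalent: $X$ is
homological for $(\F_2,1)$; $X$ is homological for every specialisation; $X$ is
$0$-saturated.
\end{corollary}

\begin{proof}
It remains to show that the first condition implies the last. Let $\alpha$ be
a simple root. Suppose that $X'=X\cap[\mu,\mu+d\alpha]$ equals
$\{\mu,\mu+d\alpha\}$ for some $d\ge2$. Then $X'$ is homological by
Lemma~\ref{local}, and $C(X')$ has global dimension at most $1$. On the other
hand, for $(\F_2,1)$,
\[
\bigoplus_{k\ge0}U_{k\alpha}\cong\bigotimes_{j\ge0}\F_2[t_j]/(t_j^2),
\qquad t_j=e_\alpha^{(2^j)} .
\]
The factor with $j=0$ shows that $\Tor^U_d(\F_2,\F_2)_{d\alpha}\ne0$. So the
minimal resolution $F^{X'}_\mu(R_\bullet)$ has a non-zero term in degree
$d\ge2$, a contradiction.

Thus the $\alpha$-strings of $X$ have no gaps. By $W$-stability the same holds
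for every root $\beta$. Since $X$ contains the reflection $s_\beta y$ of each
of its points $y$, it is $0$-saturated.
\end{proof}

For generic $x$, Theorem~\ref{saturated} shows that the distance from $x$
defines a highest weight structure. Denote its standard modules by
$\Delta_x(z)$. Recall that an \emph{alcove} is a connected component of the
complement of the hyperplanes $\langle-,\beta^\vee\rangle=c$, for
$\beta\in\Phi$ and $c\in\Z$.

\begin{proposition}
Let $x$ and $x'$ be generic. Then $\Delta_x(z)\cong\Delta_{x'}(z)$ for all
$z\in P$ if and only if $x$ and $x'$ lie in the same alcove. Hence, up to
translation by weights, the orders by distance define exactly $|W|/[P:Q]$
highest weight structures.
\end{proposition}

\begin{proof}
By Proposition~\ref{farthest}, $\Delta_x(z)$ is the quotient of
$U\langle z\rangle$ by the span of those $b\in\B$ with
$z+\Ver(b)\not\subset S_x(z)$. The set $S_x(z)$ depends only on $z$ and the
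alcove of $x$. This proves one implication.

If the alcoves differ, we may assume that
$\langle x',\beta^\vee\rangle<c<\langle x,\beta^\vee\rangle$ for some
$\beta\in\Phi^+$ and $c\in\Z$. Choose $\eta\in P$ orthogonal to $\beta$ and to
no other positive root. There is a word $\ii$ with $\beta=\beta_k$, such that
$(\eta,\beta_j)$ is negative for $j<k$ and positive for $j>k$. Let
$b=b_\ii(n)$, where $n$ is the $k$th unit vector. The word $\ii$ is adapted to
every regular form near $(\eta,-)$. By Corollary~\ref{convex}(b), each such
form is maximal on $\Ver(b)$ only at $0$ or only at $\beta$. All points of
$\Ver(b)$ are vertices, so it follows that $(\eta,u)<0$ for every other
$u\in\Ver(b)$.

Choose $z_0\in P$ with $\langle z_0,\beta^\vee\rangle=c-1$, and put
$z=z_0+a\eta$ for a large integer $a$. For $u$ as above,
$\|z+u-x\|^2-\|z-x\|^2$ equals $2a(\eta,u)$ plus a constant, and so is
negative. By~\eqref{distance}, $z+\beta$ is also closer to $x$ than $z$ is.
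Hence $\Delta_x(z)_{z+\beta}\ne0$. Again by~\eqref{distance}, $z+\beta$ is
farther from $x'$ than $z$ is. Hence $\Delta_{x'}(z)_{z+\beta}=0$.

Finally, $P$ acts freely on the alcoves by translation, and $Q$ has $|W|$
orbits on them. This gives the count.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}\label{boxes}
Let $\mathfrak g=sl_n$, and regard $\Lambda(n,r)$ as a subset of $P$. For
non-negative integers $d_1,\dots,d_n$, put
\[
X=\{y\in\Lambda(n,r)\mid y_i\le d_i\text{ for all }i\}.
\]
Suppose that $|d_i-d_j|\le1$ for all $i,j$. Then $X$ is saturated about
$x=\frac12(d_1,\dots,d_n)$. Indeed, if $y\in X$ and
$0\le k\le\frac12(d_i-d_j)-y_i+y_j$, then the integers $y_i+k$ and $y_j-k$
satisfy
\[
y_i+k\le\tfrac12(d_i+d_j)\le d_i+\tfrac12,\qquad
y_j-k\ge\tfrac12(d_j-d_i)\ge-\tfrac12 .
\]
So $X$ is homological for all $\K$ and $q$. The case $d_1=\dots=d_n=r$, $q=1$
is the resolution theorem of~\cite{sy}.

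The bound $1$ cannot be raised to $2$. For $n=3$, $r=2$ and $d=(2,0,2)$ we get
\[
X=\{(0,0,2),\,(1,0,1),\,(2,0,0)\},
\]
the set of weights of a line segment in one coset of $Q$. Adding a non-zero
multiple of a simple root to a point of $X$ leads out of $X$, so $C(X)$ is
semisimple. The graded Euler characteristic of $\Tor^U_\bullet(\K,\K)$ is
$\prod_{\beta>0}(1-e^\beta)$, and in it $e^{(2,0,-2)}$ has coefficient $-1$.
So $F^X_{(0,0,2)}(R_i)\ne0$ for some $i>0$. Hence $X$ is not homological for
any specialisation.
\end{example}

\begin{example}
Let $\mathfrak g=sl_2$, with positive root $\alpha$. Order $P$ by starting
with $0\prec2\alpha\prec\alpha$, and then listing the remaining weights by
their distance from a generic point near $\alpha$. Every initial segment other
than $\{0,2\alpha\}$ meets each interval in an interval or in the empty set,
and so is homological. Apply Proposition~\ref{onestep} to $X=[0,2\alpha]$ and
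$z=\alpha$. Since $E_\alpha^2=(q+q^{-1})E_\alpha^{(2)}$, the set
$\{0,2\alpha\}$ is homological if and only if $q+q^{-1}\ne0$.

So this order defines a highest weight structure whenever $q+q^{-1}\neq0$,
although it violates~\eqref{first}. In particular, in condition (i) of
Theorem~\ref{classification}, the field $\F_2$ cannot be replaced by a field of
any other characteristic.
\end{example}

\end{document}
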